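\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\K}{\mathsf{K}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\w}{{\scriptscriptstyle\Lambda}}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\PR}{PR}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\setlist[enumerate]{label=(\alph*)}

\begin{document}
\title{Sharp isotropy bounds and exact Ramsey numbers for multilinear maps}
\author{Claude}
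\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Ye bounded the isotropy and completeness indices of a multilinear map in terms of tensor ranks. We prove sharp forms of their bounds and give three applications. 1) Over an algebraically closed field of characteristic zero, the Ramsey number of $d$-linear maps equals $s+\lceil (t^d-1)s^{d-1}/d\rceil$ for all $d,s,t$. We also determine Qiao's Ramsey number of alternating bilinear maps, and that of alternating $d$-linear maps when $s\ge 2d$. 2) The Ramsey numbers have order $s^{d-1}t^d$ over every field, perfect or not. 3) Over every infinite field, a tensor of order $k$ and subrank $Q$ has partition rank less than $(Q+2)^{k-1}$. In contrast, we show that partition rank is not linearly bounded by geometric rank over some imperfect fields.
\end{abstract}
\maketitle

\section{Introduction}
A multilinear map $F:\V_1\times\dots\times\V_d\to\W$ over a field $\K$ can restrict to a product of subspaces $\U_i\subseteq\V_i$ in two extreme ways. The product is \emph{isotropic} if $F$ vanishes on it, and \emph{complete} if the induced linear map on $\U_1\otimes\dots\otimes\U_d$ is injective. The \emph{isotropy index} $\alpha(F)$ and the \emph{completeness index} $\beta(F)$ are the largest common dimensions of the $\U_i$ in these two cases. For an alternating map on $\V^d$ one uses a single subspace $\U$ and the induced map on $\Lambda^d\U$, and writes $\alpha_\w(F)$ and $\beta_\w(F)$. The \emph{Ramsey number} $R(\K,d,s,t)$ is the least $m$ such that $\min_i\dim\V_i\ge m$ forces $\alpha(F)\ge s$ or $\beta(F)\ge t$. Its alternating analogue is $R_\w(\K,d,s,t)$.

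Qiao \cite{Qiao} proved $R_\w(\K,2,s,t)\le st^4$. Chen and Ye \cite{CY} compared both indices with the partition, geometric and analytic ranks $\PR$, $\GR$ and $\AR$, and deduced that $R$ and $R_\w$ are finite for all $d$. Their argument gives the order of magnitude $s^{d-1}t^d$ whenever $\PR\lesssim_d\GR$ over $\K$. By their later work \cite{CYinf,CYfin}, this holds for all perfect fields. Even over $\mathbb{C}$, however, these results determine the Ramsey numbers only up to a factor depending on $d$.

Exact answers are known for the corresponding Tur\'an problem, in which $\dim\W$ is fixed. Over algebraically closed fields it was solved by Chen, Xu and Ye \cite{CXY}, extending \cite{BGH,FP}. A map into a space of dimension $t^d-1$ has $\beta(F)<t$ for a trivial reason. We show that this trivial obstruction is extremal: \emph{every map with $\beta(F)<t$ has isotropic subspaces as large as those of a general map into $\K^{t^d-1}$}.

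\subsection{Main theorems}
Our first result sharpens \cite[Theorem~1.1(a),(b)]{CY}.

\begin{theorem}[Sharp bounds on isotropy index]\label{thm:iso}
Let $\K$ be algebraically closed of characteristic zero and let $d\ge3$. Let $F:\V_1\times\dots\times\V_d\to\W$ be multilinear with $\GR(F)\le r$, and put $m=\min_i\dim\V_i$.
\begin{enumerate}
\item If $s\ge3$ and $m\ge s+\lceil rs^{d-1}/d\rceil$, then $\alpha(F)\ge s$.
\item If $F$ is alternating, $s\ge2d$, $r\ge3$ and $m\ge s+\bigl\lceil\frac rs\binom sd\bigr\rceil$, then $\alpha_\w(F)\ge s$.
\end{enumerate}
Neither threshold can be lowered for any admissible $d,r,s$.
\end{theorem}

The threshold in \cite[Theorem~1.1(a)]{CY} is $\PR(F)s^{d-1}+s+1$. Thus the partition rank is replaced by the smaller geometric rank, and a factor $d$ is gained. Part (a) is false for $s=1$, because a map without nontrivial zeros has $\GR(F)=m$. For $s=2$ we prove a variant, Theorem~\ref{thm:weighted}, which suffices for our applications.

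\begin{theorem}[Bounds on completeness index]\label{thm:comp}
Let $F$ be a nonzero $d$-linear map over a field $\K$.
\begin{enumerate}
\item If $\K$ is infinite, then $\PR(F)<(\beta(F)+2)^d$. If $\K$ is finite, then $\AR(F)<(\beta(F)+1)^d$.
\item If $F$ is alternating, then $\PR(F)<\binom{\beta_\w(F)+d+1}{d}$ for infinite $\K$, and $\AR(F)<\binom{\beta_\w(F)+1}{d}$ for finite $\K$.
\end{enumerate}
\end{theorem}

For infinite fields, \cite[Theorem~1.2]{CY} bounds the smaller invariant $\GR(F)$. Over $\mathsf F_q$ it carries an extra factor $1+\frac{d-1}{q-1}$ and an extra summand $d$. For $d\ge2$, the ranks of a map into $\K^N$ can be arbitrarily close to $N$. So our bounds on $\AR$ are optimal up to an additive $1$, and those on $\PR$ up to a factor $1+O_d(1/\beta)$.

\subsection{Applications}
\subsubsection{Ramsey numbers}
\begin{theorem}[Exact Ramsey numbers]\label{thm:ramsey}
Let $\K$ be algebraically closed of characteristic zero.
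\begin{enumerate}
\item For all positive integers $d,s,t$,
\[
R(\K,d,s,t)=s+\Bigl\lceil\frac{(t^d-1)\,s^{d-1}}{d}\Bigr\rceil .
\]
\item Let $t>d\ge2$. If $s\ge2d$, or if $d=2$ and $s\ge2$, then
\[
R_\w(\K,d,s,t)=s+\Bigl\lceil\frac1s\binom sd\Bigl(\binom td-1\Bigr)\Bigr\rceil .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Ramsey numbers over arbitrary fields]\label{thm:all}
For every field $\K$ and all $d,t\ge2$ and $s\ge1$,
\[
s+\frac{(t^d-1)s^{d-1}}{d}-2<R(\K,d,s,t)\le s+t(st+1)^{d-1}.
\]
\end{theorem}

Similarly, Theorem~\ref{thm:comp}(b) and the inequality $\dim\V\le\PR(F)\binom{\alpha_\w(F)}{d-1}+\alpha_\w(F)$ of \cite[Theorem~1.1(b)]{CY} give $R_\w\lesssim_d s^{d-1}t^d$ over every infinite field. Finite fields are covered by \cite{CY,CYfin}.

\subsubsection{Partition rank}
The subrank satisfies $\Q(F)\ge\beta(F)$ \cite[Proposition~6.1]{CY}, so Theorem~\ref{thm:comp} has the following consequence.

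\begin{corollary}[Subrank vs.\ partition rank]
A tensor $T$ of order $k$ satisfies $\PR(T)<(\Q(T)+2)^{k-1}$ over every infinite field, and $\AR(T)<(\Q(T)+1)^{k-1}$ over every finite field.
\end{corollary}

The exponent of $\Q(T)$ in the bound on $\PR(T)$ in \cite{CY} is $(k-1)^2$. The exponent $k-1$ is optimal by \cite[Theorem~1.3]{CY}, and for perfect fields it also follows from \cite{CYinf,CYfin}. That route cannot reach all fields.

\begin{proposition}[Instability over imperfect fields]\label{prop:imperfect}
Let $\K=\mathsf F_2(a_1,a_2,\dots)$, with indeterminates $a_i$. For every $e\ge1$ there is a tensor $T$ of order three with $\PR_\K(T)=2^e$ and $\GR(T)\le\PR_{\overline\K}(T)\le3\cdot1.89^e$.
\end{proposition}

Hence the stability conjecture of Adiprasito, Kazhdan and Ziegler \cite{AKZ}, as stated for arbitrary fields in \cite[Conjecture~1.3]{CYinf}, needs a hypothesis on the field. A related example of Bik, Draisma and Snowden for strength in small characteristic is recalled in \cite[Section~1.2]{CYinf}.

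We do not prove Theorem~\ref{thm:ramsey} in positive characteristic, where generic smoothness fails. The alternating case with $d\ge3$ and $d\le s<2d$ also remains open, and symmetric maps are not treated.

\subsection{Organization}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:tech} is the core of the paper: it finds large subspaces in the singular locus of a multilinear form. Theorems~\ref{thm:iso} and \ref{thm:comp} are proved in Section~\ref{sec:bounds}, and the applications in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}
Vector spaces are finite-dimensional, and $[n]=\{1,\dots,n\}$.

\subsection{Tensor ranks}
A map $F$ determines the form $T_F(w,x_1,\dots,x_d)=w(F(x_1,\dots,x_d))$ on $\W^*\times\V_1\times\dots\times\V_d$. The partition rank $\PR(F)$ is the least number of products of two multilinear forms, in complementary nonempty sets of variables, whose sum is $T_F$. The geometric rank $\GR(F)$ is the codimension of $\{F=0\}$ over $\overline\K$. Over $\mathsf F_q$, we have $\AR(F)=-\log_q\Pr[F(x)=0]$. By \cite{KMZ}, $\GR(F)$ depends only on $T_F$ and not on which factor is the output. It does not increase under linear substitutions in the variables, and it is at most $\PR(F)$.

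Let $f$ be a multilinear form on $\V_0\times\dots\times\V_\delta$ over an algebraically closed field, with $\delta\ge1$. We write $f_x=f(x,\cdot,\dots,\cdot)$, and $\Sing f$ for the set where all partial derivatives of $f$ vanish. Put
\[
D_j(f)=\{(x_0,\dots,x_{\delta-2}):\rank f(x_0,\dots,x_{\delta-2},\cdot,\cdot)\le j\},\qquad
\gamma_\kappa(f)=\min_j\bigl(\codim D_j(f)+\kappa j\bigr),
\]
where the empty set has infinite codimension. Set $\gamma_\kappa(F)=\gamma_\kappa(T_F)$. For a bilinear form, $\gamma_\kappa(f)=\kappa\rank f$. Stratifying by matrix rank gives
\begin{equation}\label{eq:gamma}
\gamma_\kappa(f)=\GR\Bigl(\sum_{\nu=1}^\kappa f\bigl(x_0,\dots,x_{\delta-2},x_{\delta-1}^{(\nu)},x_\delta^{(\nu)}\bigr)\Bigr).
\end{equation}
In particular $\gamma_1=\GR$. Clearly $\gamma_1\le\gamma_2\le2\gamma_1$.

\subsection{Intersections on Grassmannians}
Let $\K$ be algebraically closed and $G=\prod_i\Gr(s,\V_i)$. The Schubert classes $\sigma_\lambda$ of $G$ are indexed by tuples $\lambda=(\lambda^i)$ of partitions with at most $s$ rows. We use the following facts \cite{Fulton,Kleiman}.
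\begin{itemize}
\item Classes of subvarieties and products of Schubert classes are nonnegative combinations of Schubert classes. The products obey the Littlewood--Richardson rule.
\item Subvarieties whose classes have nonzero product have a common point. If $X$ meets a general translate of $Y$, then $[X][Y]\ne0$.
\item If $\dim\V_i'=s+m_i$, then $\sigma_\lambda\cdot[\prod_i\Gr(s,\V_i')]\neq0$ if and only if $\lambda_1^i\le m_i$ for all $i$.
\end{itemize}
The \emph{support} of a multilinear form is the set of vector variables on which it is defined.

\begin{lemma}[Hall's condition]\label{lem:hall}
Consider multilinear forms with nonempty supports on $\prod_i\PP^{n_i}$. Suppose that, for each set $\Theta$ of indices, at most $\sum_{i\in\Theta}n_i$ of them have support inside $\Theta$. Then they have a common zero.
\end{lemma}
\begin{proof}
By Hall's theorem, each form can be assigned an index in its support, with $i$ used at most $n_i$ times. So the product of the divisor classes is nonzero.
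\end{proof}

All our lower bounds come from the following count \cite{BGH,FP,CXY}.

\begin{lemma}[General maps]\label{lem:general}
Let $\K$ be infinite and $n\ge s$. If $ds(n-s)<rs^d$, then a general multilinear map $(\K^n)^d\to\K^r$ has $\alpha<s$. If $s(n-s)<r\binom sd$, then a general alternating one has $\alpha_\w<s$.
\end{lemma}
\begin{proof}
The left side is the dimension of the space of candidate subspaces. The right side is the number of linear conditions that each candidate imposes on the map.
\end{proof}

\section{Geometric technicalities}\label{sec:tech}
In this section $\K$ is algebraically closed of characteristic zero and $s\ge2$.

\subsection{Widths}
When discussing widths, we assume that all $\dim\V_i$ are very large compared with $s$, $d$ and the ranks involved. A closed set $X\subseteq G$ has \emph{width at most} $(m_i)$ if it meets $\prod_i\Gr(s,\V_i')$ for all subspaces $\V_i'\subseteq\V_i$ of dimension $s+m_i$. By properness it suffices to test general $\V_i'$. A single number as a width refers to all coordinates.

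We say that $\lambda$ \emph{occurs} in $X$ if $\sigma_\lambda$ appears in the class of an irreducible closed subset of $X$. Thus $X$ has width at most $(m_i)$ exactly when some $\lambda$ with $\lambda_1^i\le m_i$ for all $i$ occurs in $X$.

\begin{lemma}[Properties of widths]\label{lem:width}
\leavevmode
\begin{enumerate}
\item If $X$ and $X'$ have widths at most $(m_i)$ and $(m_i')$, then $X\cap X'$ has width at most $(m_i+m_i')$.
\item Let $Y_i\subseteq\Gr(s,\V_i)$ be irreducible and closed of dimension at most $n$. If $X$ meets a general translate of $\prod_iY_i$, then some $\lambda$ with all $|\lambda^i|\le n$ occurs in $X$.
\item If the same $\lambda$ occurs in each of $X_1,\dots,X_s$, then $X_1\cap\dots\cap X_s$ has width at most $(|\lambda^i|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $\sigma_{\lambda+\eta}$ appears in $\sigma_\lambda\sigma_\eta$. In (b), some $\lambda$ occurring in $X$ satisfies $\sigma_{\lambda^i}[Y_i]\ne0$ for all $i$, and this forces $|\lambda^i|\le n$.

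For (c), it suffices to show that for a single partition $\lambda$, the rectangle with $s$ rows and $|\lambda|$ columns appears in $\sigma_\lambda^s$. Equivalently, the $s$-th tensor power of the irreducible $\mathrm{GL}_s$-module of highest weight $\lambda$ must contain $\det^{|\lambda|}$. For a single column this follows from Pieri's rule. The property is preserved under addition of partitions: by the Borel--Weil theorem it asserts the existence of a nonzero invariant section on a product of flag varieties, and such sections can be multiplied. Every partition is a sum of columns.
\end{proof}

The next lemma is a version of the count in \cite{DM,CXY} that allows unequal dimensions and degrees.

\begin{lemma}[Systems of forms]\label{lem:forms}
\leavevmode
\begin{enumerate}
\item Let $d\ge2$, $m_i\ge0$ and $\dim\V_i\ge s+m_i$. Any $b$ multilinear forms on $\prod_{i=1}^d\V_i$ vanish on a common product of $s$-dimensional subspaces, provided that
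\begin{equation}\label{eq:crit}
b\rho_1\cdots\rho_d\le\sum_i\rho_i(m_i-s+\rho_i)\qquad\text{for all }\rho\in[s]^d.
\end{equation}
In particular, one may take all $m_i=\lceil bs^{d-1}/d\rceil$, unless $(d,b)=(2,1)$.
\item Let $\dim\V\ge s+n$ with $n\ge0$. Alternating forms of positive degrees $j_1,\dots,j_b$ on $\V$ have a common isotropic subspace of dimension $s$, provided that $\frac1\rho\sum_\nu\binom\rho{j_\nu}+s-\rho\le n$ for all $\rho\in[s]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), assume $\dim\V_i=s+m_i$. Consider the pairs $(\Phi,\U)$ in which $\Phi$ is a $b$-tuple of forms vanishing on $\U\in G$. They form a vector bundle over $G$ which is proper over the space of all $\Phi$. It suffices to find one pair at which the projection to $\Phi$ is a submersion. This happens when the derivative
\[
\textstyle\bigoplus_i\Hom(\U_i,\V_i/\U_i)\to\bigl((\bigotimes_i\U_i)^*\bigr)^{b}
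\]
of $\Phi|_\U$ is onto. The derivative is determined by maps $\Phi_i:\V_i/\U_i\to((\bigotimes_{l\ne i}\U_l)^*)^b$, which can be prescribed freely.

A nonzero $c\in(\bigotimes_i\U_i)^b$ annihilates the image if and only if, for each $i$, the image of $\Phi_i$ annihilates the space of contractions of $c$ with $\U_i^*$. If that space has dimension $\rho_i$, these are $\sum m_i\rho_i$ independent linear conditions on $(\Phi_i)$. The elements $c$ with given $\rho$ form a cone of dimension at most $\sum\rho_i(s-\rho_i)+b\prod\rho_i$. By \eqref{eq:crit}, its projectivization has dimension less than $\sum m_i\rho_i$. So a general $(\Phi_i)$ admits no such $c$.

For the last claim in (a), we may assume $b\ge1$. Since $\prod\rho_i\le\frac1d\sum\rho_i^d$, it suffices that $b\rho^{d-1}/d+s-\rho\le bs^{d-1}/d$ for $\rho\in[s]$. By convexity only $\rho=1$ needs checking. There the inequality reads $b(1+s+\dots+s^{d-2})\ge d$, which holds unless $(d,b)=(2,1)$.

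The proof of (b) is the same, with $c\in\bigoplus_\nu\Lambda^{j_\nu}\U$. Now there are $n\rho$ conditions, and the cone has dimension at most $\rho(s-\rho)+\sum_\nu\binom\rho{j_\nu}$.
\end{proof}

\subsection{Singular loci}
We first remove one variable by passing to a tangent space. This device goes back to Schmidt; see \cite{KLP,AKZ,CM}.

\begin{lemma}[Removing a variable]\label{lem:peel}
Let $f$ be a multilinear form on $\V_0\times\dots\times\V_\delta$ with $\delta\ge2$. There are an irreducible closed cone $B\subseteq\V_0$ and a smooth dense open subset $B^\circ$, stable under scaling, such that every $x\in B^\circ$ satisfies:
\begin{enumerate}
\item $\codim B+\gamma_\kappa(f_x)\le\gamma_\kappa(f)$;
\item $f_u$ vanishes on $\Sing f_x$ for each $u\in T_xB$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $j$ and a component $Z$ of $D_j(f)$ with $\codim Z+\kappa j=\gamma_\kappa(f)$. Let $B$ be the closure of the projection of $Z$ to $\V_0$. The fibre of $Z$ over a general $x$ lies in $D_j(f_x)$ and has codimension $\codim Z-\codim B$. This gives (a).

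By generic smoothness, over a dense open subset of $B$ the set $\{(x,y):y\in\Sing f_x\}$ is a finite union of smooth varieties that submerse onto the base. The form $f$ vanishes on this set. Lift $u\in T_xB$ to a tangent vector $(u,y')$ at $(x,y)$. Differentiating gives $f_u(y)+(\mathrm{d}f_x)_y(y')=0$, and the second term is zero. This gives (b). Both properties are invariant under scaling $x$.
\end{proof}

For the rest of this section let $d\ge3$, and put
\begin{equation}\label{eq:mu}
\mu=\lfloor s^{d-1}/d\rfloor,\qquad \kappa=2\ \text{ if }s=2,\qquad\kappa=1\ \text{ if }s\ge3.
\end{equation}

\begin{lemma}\label{lem:num}
We have $2s^{d-2}\le\kappa(d-1)\mu$. If $d\ge4$, then also
\[
s^{d-3}+s^{d-2}\le(d-1)\mu,\qquad s^{d-4}+s^{d-2}-1\le(d-2)\mu,\qquad s^{d-3}\le(d-3)\mu.
\]
\end{lemma}
\begin{proof}
The fourth inequality follows from the second, since $d-3\ge(d-1)/3$.

Let $s\ge3$. The first inequality is checked directly for $d=3,4$. For $d\ge5$ we have $(d-1)\mu>\frac{12}5s^{d-2}-(d-1)\ge2s^{d-2}$. The second and third follow from the first, since $d-2\ge\frac23(d-1)$.

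Let $s=2$. For $d=3,4,5,6$ we have $\mu=1,2,3,5$, and the claims are checked directly. For $d\ge7$ they follow from $(d-1)\mu>\frac{24}72^{d-3}-(d-1)\ge3\cdot2^{d-3}$ and $(d-2)\mu>\frac{40}72^{d-4}-(d-2)\ge5\cdot2^{d-4}$.
\end{proof}

For a multilinear form $g$, let $\Sigma(g)$ be the closed set of tuples of $s$-dimensional subspaces whose product lies in $\Sing g$. The next proof is modelled on the classical construction of linear spaces through a point of a variety.

\begin{proposition}[Subspaces of a singular locus I]\label{prop:sing1}
Let $g$ be a multilinear form on $\V_2\times\dots\times\V_d$, and put $n=\gamma_\kappa(g)\mu$. Then some $\lambda$ with all $|\lambda^i|\le n$ occurs in $\Sigma(g)$.
\end{proposition}
\begin{proof}
Let $I=\{2,\dots,d-2\}$, which is empty if $d=3$. Let $M(x_I)$ be the matrix of $g(x_I,\cdot,\cdot)$. Choose $j$ and a component $Z$ of $D_j(g)$, of codimension $e$, with $e+\kappa j=\gamma_\kappa(g)$. By minimality, $M$ has rank $j$ at a general point of $Z$.

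The variety $Z$ is stable under scaling each variable, so it defines a subvariety of $\prod_{l\in I}\PP(\V_l)$. Let $(e_l)_{l\in I}$ be the exponent vector of a monomial in its class, so that $\sum e_l=e$. Take general subspaces $\mathbb B_l\subseteq\V_l$ of dimension $e_l+1$. By Kleiman's theorem there is a point $x^0\in Z\cap\prod_l(\mathbb B_l\setminus\{0\})$ at which $Z$ is smooth, $M$ has rank $j$, and the intersection is transverse. If $\mathbb E_l$ is a complement of $\K x_l^0$ in $\mathbb B_l$, then
\begin{equation}\label{eq:transverse}
\textstyle\bigoplus_{l\in I}\V_l=T_{x^0}Z\oplus\bigoplus_{l\in I}\mathbb E_l.
\end{equation}
Choose $j$-dimensional subspaces $\mathbb E_{d-1}\subseteq\V_{d-1}$ and $\mathbb E_d\subseteq\V_d$ on which $M(x^0)$ is nondegenerate.

\emph{Step 1: local equations.} Let $\mathcal O$ be the local ring of $\prod_{l\in I}\V_l$ at $x^0$. Let $\mathfrak a\subseteq\mathcal O[x_{d-1},x_d]$ be the ideal generated by the following elements, where $u$ runs over a basis of the indicated space:
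\begin{enumerate}[label=(\Alph*)]
\item generators $\phi_1,\dots,\phi_e\in\mathcal O$ of the ideal of $Z$;
\item the $2j$ forms $g(x_I,x_{d-1},u)$ for $u\in\mathbb E_d$, and $g(x_I,u,x_d)$ for $u\in\mathbb E_{d-1}$;
\item for each $l\in I$, the $e_l$ forms $g|_{x_l=u}$ for $u\in\mathbb E_l$.
\end{enumerate}
We claim that $\mathfrak a$ contains all partial derivatives of $g$.

Over $\overline{\mathcal O}=\mathcal O/(\phi_1,\dots,\phi_e)$, the $(j+1)$-minors of $M$ vanish and the chosen $j$-minor is a unit. Hence $M=M_1M_2$, where $M_1$ consists of the $j$ chosen columns, and $M_2$ is an invertible matrix times the $j$ chosen rows. By (B), we have $x_{d-1}^{\mathsf T}M_1\equiv0$ and $M_2x_d\equiv0$ modulo $\mathfrak a$. This handles the derivatives in $x_{d-1}$ and $x_d$. Moreover, for every $\K$-derivation $D$ of $\overline{\mathcal O}$,
\[
\sum_{l\in I}g|_{x_l=Dx_l}=x_{d-1}^{\mathsf T}\bigl((DM_1)M_2+M_1(DM_2)\bigr)x_d\equiv0.
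\]
By \eqref{eq:transverse} and Nakayama's lemma, the vectors $(Dx_l)_{l\in I}$ and the spaces $\mathbb E_l$ generate $\overline{\mathcal O}\otimes\bigoplus_{l\in I}\V_l$. Together with (C), this proves the claim.

\emph{Step 2: a family of subspaces.} For $l\in I$, choose injective linear maps $\iota_{l,1},\dots,\iota_{l,s-1}:\K^{n-e_l+1}\to\V_l$ whose images, together with $\mathbb B_l$, are independent. Let $Y_l$ consist of the subspaces
\[
\langle x,\iota_{l,1}y_l,\dots,\iota_{l,s-1}y_l\rangle,\qquad [x]\in\PP(\mathbb B_l),\quad [y_l]\in\PP^{n-e_l}.
\]
For $l\in\{d-1,d\}$, choose $s$ injective maps $\iota_{l,\nu}:\K^{n+1}\to\V_l$ with independent images. Let $Y_l$ consist of the subspaces $\langle\iota_{l,1}y_l,\dots,\iota_{l,s}y_l\rangle$ with $[y_l]\in\PP^n$. Each $Y_l$ is irreducible and closed of dimension at most $n$. A general translate of $\prod Y_l$ has the same form, with general $\mathbb B_l$. By Lemma~\ref{lem:width}(b), it suffices to find a point of $\Sigma(g)$ in $\prod Y_l$.

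Introduce commuting variables $\varepsilon_{l,\nu}$, for $l\in I$ and $\nu\in[s-1]$, subject to $\varepsilon_{l,\nu}\varepsilon_{l,\nu'}=0$ for all $\nu,\nu'$. For each pair $\nu',\nu''\in[s]$, substitute
\[
x_l=x_l^0+\sum_\nu\varepsilon_{l,\nu}\,\iota_{l,\nu}y_l\quad(l\in I),\qquad x_{d-1}=\iota_{d-1,\nu'}y_{d-1},\qquad x_d=\iota_{d,\nu''}y_d
\]
into (A)--(C). The coefficients of the monomials in $\varepsilon$ are multilinear forms in the $y_l$. Their supports are nonempty, since $\phi_i(x^0)=0$.

Suppose that these forms have a common zero with all $y_l\ne0$. By Step~1, the partial derivatives of $g$ vanish under every substitution. Comparing coefficients, they vanish on all tuples of spanning vectors of the corresponding subspaces, where we take $x=x_l^0$. This is the required point of $\Sigma(g)$.

\emph{Step 3: Hall's condition.} Let $\Theta\subseteq\{2,\dots,d\}$, and put $\theta=|\Theta\cap I|$ and $\pi=|\Theta|-\theta\le2$. We count the forms with support inside $\Theta$, writing $[\,\cdot\,]$ for an indicator. Each element of (A) gives $s^\theta-1$ of them. The elements of (B) give $\pi js^{\theta+1}$ in total. Each element of (C) with index $l$ gives $[\pi=2]\,s^{\theta+2-[l\in\Theta]}$. Since $n=(\sum e_l+\kappa j)\mu$, Lemma~\ref{lem:hall} applies provided that
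\begin{align}
\pi s^{\theta+1}&\le\kappa(\theta+\pi)\mu,\label{eq:h1}\\
[l\in\Theta]+s^\theta-1+[\pi=2]\,s^{\theta+2-[l\in\Theta]}&\le(\theta+\pi)\mu\qquad(l\in I).\label{eq:h2}
\end{align}
In \eqref{eq:h1} the case $\pi=2$ implies the others, so we need $2s^{\theta+1}\le\kappa(\theta+2)\mu$ for $0\le\theta\le d-3$. Condition \eqref{eq:h2} arises only for $d\ge4$, and it follows from
\begin{align*}
s^\theta+s^{\theta+1}&\le(\theta+2)\mu&&(1\le\theta\le d-3),\\
s^\theta+s^{\theta+2}-1&\le(\theta+2)\mu&&(0\le\theta\le d-4),\\
s^\theta&\le\theta\mu&&(1\le\theta\le d-3).
\end{align*}
When $\theta$ increases by one, each left side at least doubles and each right side at most doubles. So only the largest values of $\theta$ matter, and those cases are Lemma~\ref{lem:num}.
\end{proof}

Proposition~\ref{prop:sing1} controls the sizes of the partitions, but not their shapes. One more variable supplies $s$ copies of the same partition, which Lemma~\ref{lem:width}(c) turns into a rectangle.

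\begin{proposition}[Subspaces of a singular locus II]\label{prop:sing2}
Let $f$ be a multilinear form on $\V_1\times\dots\times\V_d$, and put $\gamma=\gamma_\kappa(f)$. Then at least one of the following holds:
\begin{enumerate}
\item $\Sigma(f)$ has width at most $\gamma\mu$;
\item $(d,s)=(3,2)$, $\gamma\ge1$, and $\Sigma(f)$ has width at most $(1,\gamma+1,\gamma-1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:peel} to the first variable, and put $b=\codim B\le\gamma$. By Proposition~\ref{prop:sing1}, for each $x\in B^\circ$ some $\lambda(x)$ with all $|\lambda^i(x)|\le(\gamma-b)\mu$ occurs in $\Sigma(f_x)$.

Let $\V_1'\subseteq\V_1$ be general of dimension $s+b$. Then $B^\circ\cap\V_1'$ has dimension $s$, so it is not covered by finitely many subspaces of dimension less than $s$. There are only finitely many possible $\lambda(x)$. Hence $B^\circ\cap\V_1'$ contains linearly independent points $x^{(1)},\dots,x^{(s)}$ with the same $\lambda$. Let $\U_1$ be their span. By Lemma~\ref{lem:width}(c), the set $X=\bigcap_\nu\Sigma(f_{x^{(\nu)}})$ has width at most $(\gamma-b)\mu$.

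Let $u_1,\dots,u_b$ span a common complement of the spaces $T_{x^{(\nu)}}B$. Let $X'$ be the set of tuples $(\U_2,\dots,\U_d)$ on which $f_{u_1},\dots,f_{u_b}$ vanish. For a tuple in $X\cap X'$, Lemma~\ref{lem:peel}(b) shows that every $f_u$, with $u\in\V_1$, vanishes on $\U_2\times\dots\times\U_d$. The partial derivatives of $f$ in the other variables vanish on $\U_1\times\dots\times\U_d$ by linearity in $x_1$. So $(\U_1,\dots,\U_d)\in\Sigma(f)$.

Unless $(d,b)=(3,1)$, Lemmas~\ref{lem:forms}(a) and \ref{lem:num} show that $X'$ has width at most $\lceil bs^{d-2}/(d-1)\rceil\le b\mu$. If $(d,b)=(3,1)$, then $X'$ is defined by one bilinear form and has width at most $(s,0)$. In that case $s\le\mu$ for $s\ge3$, while $\mu=1$ for $s=2$. Lemma~\ref{lem:width}(a) completes the proof.
\end{proof}

\section{Bounding the two indices}\label{sec:bounds}
\subsection{The isotropy index}
\begin{theorem}[Weighted isotropy bound]\label{thm:weighted}
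Let $\K$ be algebraically closed of characteristic zero, let $d\ge3$ and $s\ge2$, and let $\kappa$ be as in \eqref{eq:mu}. If $\gamma_\kappa(F)\le r$ and all $\dim\V_i\ge s+\lceil rs^{d-1}/d\rceil$, then $\alpha(F)\ge s$.
\end{theorem}
\begin{proof}
Put $n=\lceil rs^{d-1}/d\rceil$. Pull $F$ back along the projections $\V_i\oplus\K^N\to\V_i$, with $N$ large. This preserves $\gamma_\kappa$, and it suffices to show that the isotropic locus of the new map has width at most $n$.

Apply Lemma~\ref{lem:peel} to $T_F$ and pick $w\in B^\circ\subseteq\W^*$. Put $f=w\circ F$, $b=\codim B$ and $\gamma=\gamma_\kappa(f)$, so that $b+\gamma\le r$. Let $u_1,\dots,u_b$ span a complement of $T_wB$. Let $X$ be the common isotropic locus of the forms $u_\nu\circ F$. By Lemma~\ref{lem:peel}(b), every point of $\Sigma(f)\cap X$ is isotropic for $F$.

In case (a) of Proposition~\ref{prop:sing2}, Lemmas~\ref{lem:width}(a) and \ref{lem:forms}(a) bound the width of $\Sigma(f)\cap X$ by $\gamma\mu+\lceil bs^{d-1}/d\rceil\le n$.

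In case (b), we have $n=\lceil4r/3\rceil\ge\gamma+1$. It suffices to show that $X$ has width at most $(m_i)=(n-1,n-\gamma-1,n-\gamma+1)$, which is clear if $b=0$. Let $b\ge1$, and note that $\sum m_i\ge4b+2\gamma-1\ge4b+1$. The right side of \eqref{eq:crit} equals $2\sum m_i\ge8b$ if all $\rho_i=2$. It is at least $4b$ if exactly one $\rho_i$ equals $1$, and at least $4b-2\ge2b$ otherwise. So \eqref{eq:crit} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Part (a) is the case $s\ge3$ of Theorem~\ref{thm:weighted}. Optimality follows from Lemma~\ref{lem:general}, since a map into $\K^r$ has geometric rank at most $r$.

For (b), we claim that every alternating $d$-linear map $F$ admits at most $\GR(F)$ alternating forms, of degrees in $[d]$, whose common isotropic subspaces are isotropic for $F$. This is clear for $d=1$. For $d\ge2$, apply Lemma~\ref{lem:peel} to $T_F$ with $\kappa=1$, and define $f$, $b$ and $u_\nu$ as in the previous proof. The form $f$ defines an alternating map $\V^{d-1}\to\V^*$ of geometric rank at most $\GR(F)-b$. If $\U$ is isotropic for this map, then $\U^d\subseteq\Sing f$. The claim follows by induction, after adjoining the $b$ forms $u_\nu\circ F$.

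Now apply Lemma~\ref{lem:forms}(b) with $n=\lceil\frac rs\binom sd\rceil$. The function $\frac1\rho\binom\rho j=\frac1j\binom{\rho-1}{j-1}$ is convex on the positive integers, so it suffices to check $\rho=s$ and $\rho=1$. The first case holds because $\binom sj\le\binom sd$ for $j\le d\le s/2$. The second requires $r+s-1\le n$. Since $s\ge6$ and $r\ge3$,
\[
n-r\ge3\Bigl(\frac{(s-1)(s-2)}6-1\Bigr)\ge s-1.\qedhere
\]
\end{proof}

\subsection{The completeness index}\label{subsec:comp}
Suppose $\beta(F)<t$. Let $\mathcal J=[t]^d$, and let $v$ be a family of vectors $v_{i,j}\in\V_i$ with $j\in[t]$. Put $v_J=(v_{1,J_1},\dots,v_{d,J_d})$. In the alternating case, suppose instead that $\beta_\w(F)<t$ with $t\ge d$. Then let $\mathcal J$ be the set of increasing tuples in $[t]^d$, and put $v_J=(v_{J_1},\dots,v_{J_d})$ for $v_1,\dots,v_t\in\V$. In both cases, the $N=|\mathcal J|$ vectors $F(v_J)$ are linearly dependent for every $v$.

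As in \cite{CY}, we vary one tuple $x=v_{J^*}$ and freeze the other vectors. Then $F(v_J)$ becomes a map $G_J(x)$ which is multilinear in the variables indexed by a set $S_J\subseteq[d]$. This set is proper for $J\ne J^*$.

If $\K$ is infinite, the $F(v_J)$ are dependent over the function field $\K(v)$. Solve for one of them, and specialize at a point $v^0$ whose vectors are nonzero and at which no denominator vanishes. This gives
\begin{equation}\label{eq:rel}
F(x)=\sum_{J\ne J^*}c_J(x)\,G_J(x),
\end{equation}
with rational functions $c_J$ that are regular at $x^0=v^0_{J^*}$.

The relation \eqref{eq:rel} recovers the bound of \cite[Theorem~1.2(a),(b)]{CY},
\begin{equation}\label{eq:GR}
\GR(F)\le N-1.
\end{equation}
Indeed, $F-\sum c_J(x^0)G_J$ vanishes on the set $\{c_J=c_J(x^0)\text{ for all }J\}$, which has codimension at most $N-1$. Homogenizing in each variable gives a multilinear map of geometric rank at most $N-1$ that restricts to $F$.

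\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Take $t=\beta(F)+1$, or $t=\beta_\w(F)+1$ in the alternating case.

Let $\K$ be infinite. We extract the multilinear part of \eqref{eq:rel}, following \cite{CM,MZ}. Substitute $x_i=x_i^0+\varepsilon_iy_i$ with $\varepsilon_i^2=0$, and take the coefficient of $\varepsilon_1\cdots\varepsilon_d$. This yields
\begin{equation}\label{eq:dec}
F(y)=\sum_{\emptyset\ne T\subseteq[d]}\ \sum_{\substack{J\ne J^*\\ S_J\cup T=[d]}}c_{J,T}(y_T)\,G_J(y_{[d]\setminus T},x^0_T),
\end{equation}
where $c_{J,T}$ is a multilinear form with support $T$. Each summand has partition rank at most one. For fixed $T$ there are $t^{|T|}-1$ summands, or $\binom{t-d+|T|}{|T|}-1$ in the alternating case. The totals are less than $(t+1)^d$ and $\sum_j\binom dj\binom tj=\binom{t+d}d$, respectively.

Let $\K=\mathsf F_q$. Fix a nonzero $c\in\K^{\mathcal J}$, and choose $J^*$ with $c_{J^*}\ne0$. After freezing the other vectors, the equation $\sum c_JF(v_J)=0$ is affine in each $x_i$. Replacing an affine system by its homogeneous part does not decrease the number of solutions (compare \cite{Lovett}). Doing so for $x_1,\dots,x_d$ in turn leaves the equation $F(x)=0$. Thus a random $v$ satisfies $\sum c_JF(v_J)=0$ with probability at most $q^{-\AR(F)}$. Every $v$ satisfies such an equation for some $[c]\in\PP^{N-1}(\K)$. Hence $q^{\AR(F)}\le(q^N-1)/(q-1)<q^N$.
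\end{proof}

\section{Applications}\label{sec:app}
\subsection{Exact Ramsey numbers}
In this subsection $\K$ is algebraically closed of characteristic zero. Put $k=t^d-1$, or $k=\binom td-1$ in the alternating case. The case $s=2$ needs a refinement of \eqref{eq:GR}.

\begin{lemma}[Weighted rank vs.\ completeness index]\label{lem:gain}
\leavevmode
\begin{enumerate}
\item Let $d\ge2$ and $\beta(F)<t$. Then $\gamma_1(F)\le d(t-1)$, or $\gamma_2(F)\le k$ after reordering the variables.
\item Let $F$ be alternating and bilinear, with $\beta_\w(F)<t\le\dim\V$ and $t\ge3$. Then $\gamma_2(F)\le k$, or else $\gamma_1(F)\le2(t-2)$ and $\alpha_\w(F)\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c\in(\K^t)^{\otimes d}$, put $F_c(v)=\sum_Jc_JF(v_J)$. This is a multilinear map on $\prod_i\V_i^t$. The variety $\{(v,[c]):F_c(v)=0\}$ projects onto the space of all $v$. Choose a component that dominates this space, and let $C\subseteq\PP^k$ be the closure of its image. For general $[c]\in C$, the zero set of $F_c$ has codimension at most $\dim C$.

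If all points of $C$ are decomposable tensors, then $\dim C\le d(t-1)$. Since $F_c$ restricts to $F$, we get $\gamma_1(F)\le d(t-1)$.

Otherwise a general $c$ is not decomposable. We claim that contracting $c$ with suitable covectors, in all but some two factors, gives a matrix of rank at least two. If not, regard $c$ as a multilinear form in $\xi_1,\dots,\xi_d$. For each $i$, the ratio $c(\dots,\xi_i,\dots)/c(\dots,\xi_i',\dots)$ is independent of every other variable. This makes $c$ decomposable, a contradiction. Move the two factors to the end. Then $T_{F_c}$ restricts to the form in \eqref{eq:gamma} with $f=T_F$ and $\kappa=2$. So $\gamma_2(F)\le\GR(F_c)\le k$.

For (b), argue in the same way with $c\in\Lambda^2\K^t$. If $c$ has rank $2l$, then $F_c(v)=\sum_{\nu\le l}F(v_{2\nu-1},v_{2\nu})$ in a suitable basis. By \eqref{eq:gamma}, its zero set has codimension $\gamma_l(F)$. If $l\ge2$ for general $c$, we get $\gamma_2(F)\le k$. Otherwise $C\subseteq\Gr(2,\K^t)$ has dimension at most $2(t-2)$. In that case a general $v$, whose vectors are linearly independent, spans a space containing an isotropic plane.
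\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Part (a) is immediate when $d=1$ or $t=1$, so let $d,t\ge2$. The lower bounds follow from Lemma~\ref{lem:general} with $r=k$, because a map into $\K^k$ has completeness index less than $t$. For the upper bounds, suppose that the completeness index of $F$ is less than $t$. We may assume that the dimensions equal the claimed Ramsey number.

\emph{Part (a) for $d\ge3$ and $s\ge2$.} Since $2d(t-1)\le t^d-1$ and $\gamma_2\le2\gamma_1$, Lemma~\ref{lem:gain}(a) gives $\gamma_1(F)\le\gamma_2(F)\le k$ after reordering. Now apply Theorem~\ref{thm:weighted}.

\emph{Part (a) for $d=2$ and $s\ge2$.} Apply Lemmas~\ref{lem:gain}(a) and \ref{lem:peel}. We obtain $b$ components of $F$ and a bilinear form $f$ of rank $a$ such that $F$ vanishes wherever these components vanish on $\Sing f$. Moreover, $b+2a\le k$ or $b+a\le2t-2\le k-1$.

Put $b'=2$ if $b=1$, and $b'=b$ otherwise. As $k\ge3$, both alternatives give $a+b'\le k$. Restrict to the left and right kernels of $f$, and apply Lemma~\ref{lem:forms}(a) to $b'$ forms. This requires dimension $s+a+\lceil b's/2\rceil\le s+\lceil ks/2\rceil$.

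\emph{Part (a) for $s=1$.} Here $\dim\V_i=n$ with $d(n-1)\ge k$. We deform the relation \eqref{eq:rel}. Put $T_J=[d]\setminus S_J$. For a family $\ell=(\ell_J)_{J\neq J^*}$ of multilinear forms with supports $T_J$, consider the multilinear map
\[
F^\ell=F-\sum_{J\ne J^*}\ell_JG_J=\sum_{J\ne J^*}(c_J-\ell_J)G_J.
\]
The set of $\ell$ for which $F^\ell$ has a zero in $\prod\PP(\V_i)$ is closed. We show that it is dense. It then contains $\ell=0$, as required.

For $\Theta\subseteq[d]$, the number of $J\ne J^*$ with $T_J\subseteq\Theta$ is $t^{|\Theta|}-1\le|\Theta|k/d\le|\Theta|(n-1)$. By Hall's theorem we can choose $i(J)\in T_J$ so that each index is used at most $n-1$ times. Choose $\xi_J\in\V_{i(J)}^*$ vanishing at $x^0_{i(J)}$, linearly independent as covectors on $\prod\V_i$. Choose also $\eta_i\in\V_i^*$ with $\eta_i(x_i^0)=1$. Set
\[
\ell^0_J=c_J(x^0)\prod_{i\in T_J}\eta_i+\tau\,\xi_J\prod_{i\in T_J\setminus\{i(J)\}}\eta_i .
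\]
Then $c_J-\ell_J^0$ vanishes at $x^0$. Its differential there is $\omega_J-\tau\xi_J$, where $\omega_J$ does not depend on $\tau$. For general $\tau\in\K$ these differentials are independent. So the variety $\{(x,\ell):c_J(x)=\ell_J(x)\text{ for all }J\}$ is smooth at $(x^0,\ell^0)$, and its projection to $\ell$ is a submersion there. This proves density.

\emph{Part (b) for $d\ge3$.} We have $k\ge d\ge3$, and $\GR(F)\le k$ by \eqref{eq:GR}. Apply Theorem~\ref{thm:iso}(b).

\emph{Part (b) for $d=2$.} Here $k\ge2t-4\ge2$ and $\dim V\ge t$, where $V$ is the domain $\V$. Define $a$, $b$ and $b'$ as above, using Lemma~\ref{lem:gain}(b). Now $a$ is even, and $b+2a\le k$ or $b+a\le2t-4$. By parity, both alternatives again give $a+b'\le k$.

Restrict to the radical of $f$ and apply Lemma~\ref{lem:forms}(b). Its condition is linear in $\rho$, and checking $\rho=1$ and $\rho=s$ shows that dimension $s+a+\lceil b'(s-1)/2\rceil$ suffices. For $s\ge3$ this is at most $s+\lceil k(s-1)/2\rceil$. For $s=2$, the second alternative of Lemma~\ref{lem:gain}(b) already provides an isotropic plane. The first gives $a+\lceil b'/2\rceil=a+\lceil b/2\rceil\le\lceil k/2\rceil$.
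\end{proof}

\subsection{Arbitrary fields}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $k=t^d-1$. For infinite $\K$ the lower bound follows from Lemma~\ref{lem:general}. The space $\mathsf F_q^n$ has fewer than $q^{s(n-s)+2}$ subspaces of dimension $s$. So if $n-s\le ks^{d-1}/d-2$, the expected number of isotropic tuples of a random map into $\mathsf F_q^k$ is less than one. This gives the lower bound for finite fields.

For the upper bound, let $\beta(F)<t$ and let all $\dim\V_i=n=s+t(st+1)^{d-1}$.

Suppose $\K$ is infinite. Choose $\U_1,\dots,\U_d$ in turn so that all forms $c_{J,T}$ in \eqref{eq:dec} vanish on them. At step $i$ this imposes at most $\sum_{\max T=i}t^{|T|}s^{|T|-1}=t(st+1)^{i-1}$ linear conditions. So $\alpha(F)\ge s$.

Suppose $\K=\mathsf F_q$. Choose at random $s$ vectors in each of $\V_1,\dots,\V_i$, and one vector in each remaining space. Let $P_i$ be the probability that these $s$-tuples are linearly independent and that $F$ vanishes on all combinations of the chosen vectors. Theorem~\ref{thm:comp} gives $P_0\ge q^{-t^d}$.

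Put $\epsilon=q^{s-1-n}$. Given all the other vectors, the admissible vectors in $\V_{i+1}$ form a subspace or the empty set, of some density $\delta$ with mean $P_i$. The probability that $s$ random vectors are admissible and independent is at least $\max(\delta-\epsilon,0)^s$. By Jensen's inequality, $P_{i+1}\ge\max(P_i-\epsilon,0)^s$.

Define $A_0=t^d$ and $A_{i+1}=sA_i+1$, and note that $A_{d-1}\le n-s$. If $i\le d-2$ and $P_i\ge q^{-A_i}$, then $\epsilon\le q^{-A_i-s}\le P_i/(2s)$. Hence $P_{i+1}\ge P_i^s/2\ge q^{-A_{i+1}}$. It follows that $P_{d-1}>\epsilon$, and so $P_d>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:imperfect}]
Let $T$ be the multiplication tensor of the field $\mathsf L=\K(\sqrt{a_1},\dots,\sqrt{a_e})$, which has degree $2^e$ over $\K$. For tensors of order three, partition rank is slice rank. Suppose that $T$ is a sum of $r_1+r_2+r_3<2^e$ slices, with $r_i$ in direction $i$. Then there are subspaces $A,B,C\subseteq\mathsf L$ with $\codim A\le r_1$, $\codim B\le r_2$, $\dim C\le r_3$ and $AB\subseteq C$. Since $A\ne0$ and $\mathsf L$ is a field, we get $2^e-r_2\le r_3$. This is a contradiction, so $\PR_\K(T)=2^e$.

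On the other hand, $\mathsf L\otimes_\K\overline\K\simeq\overline\K[z_1,\dots,z_e]/(z_1^2,\dots,z_e^2)$. We use the degree count from the cap set problem \cite{EG,BCC}. In the monomial basis, the nonzero entries of $T$ correspond to ordered partitions of $[e]$ into three sets. One of the three sets has size at most $e/3$. Therefore
\[
\PR_{\overline\K}(T)\le3\sum_{i\le e/3}\binom ei\le3\,(3/2^{2/3})^e\le3\cdot1.89^e.\qedhere
\]
\end{proof}

\end{document}
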